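# MULTISCALE SOLITONS OF A DAVYDOV MODEL OVER EXPONENTIALLY LONG TIMES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The self-trapping equation of a Davydov chain with Kac-Baker or nearest-neighbour coupling is considered. Its multiple scales expansion around the NLS soliton is carried to all orders, and the resulting moving profile is proved to persist for a time exponentially long in the expansion parameter β. More generally, a perturbation of size δ stays of size δ for an NLS time of order 1/(kβδ²), where k is the carrier wave number and δ may be exponentially small. The estimate is uniform over the focusing part of the band, up to the zero dispersion point. A corresponding result holds for the NLS equation with a third order derivative. The proof combines a modified energy with a local smoothing estimate along the path of the soliton.

## 1. Introduction

Davydov's model describes the transport of amide I excitations along a hydrogen-bonded chain. In the coherent state and adiabatic approximations, and in suitable units, it reduces to

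$$i\frac{da_n}{d\tau}=(\omega(D)a)_n-2|a_n|^2a_n ,\qquad a\in\ell^2(\mathbb Z). \tag{1}$$

Here ω(D) multiplies $e^{ikn}$ by ω(k). For the Kac-Baker interaction, with some J′>0,

$$\omega(k)=\text{const}-\frac{J'}{\cosh\gamma-\cos k},\qquad \omega''(k)=J'\,\frac{\cos^2k+\cosh\gamma\cos k-2}{(\cosh\gamma-\cos k)^3}. \tag{2}$$

We use only the following property, which is shared by (2) and the nearest-neighbour law ω=−2cos k.

**(H)** ω is smooth, even and 2π-periodic. For some k₀∈(0,π), called the zero dispersion point (ZDP), ω″>0 on [0,k₀), ω″<0 on (k₀,π], and ω‴(k₀)<0.

Grecu and Vişinescu [1] analysed (1) formally by multiple scales. They obtained the NLS equation, removed the secular terms of the next order, and computed the first correction to the soliton near the ZDP. The third order NLS equation that arises there was later derived as a normal form for lattice travelling waves [2]. Formal asymptotics beyond all orders indicate that the soliton radiates, but exponentially weakly, so that its lifetime should be exponentially long [3,4].

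The rigorous results we know reach only polynomial times. Continuum limit theorems such as [5] concern the NLS time scale. The closest work is that of Bernier and Faou [6], who treat solitons of width 1/ε and small carrier wave number k=O(ε). They prove stability for NLS times of order ε⁻¹ under H¹ perturbations, and up to about ε⁻² under smooth perturbations. Their bound is of order ε⁻² even when the solution starts exactly on their corrected profile. They note that exponentially long times are expected.

We prove the exponentially long persistence of the corrected profile, for every focusing carrier and uniformly up to the ZDP. For k=O(ε) we also improve each of the time scales just quoted.

The band-limited profile, and the view of momentum loss as an aliasing effect, come from [6]. We also use Weinstein's Lyapunov method [7], multiplier energies as in the I-method [8], local smoothing [9] and Bourgain's bilinear estimate [10]. The new step is an energy whose flux vanishes exactly for waves that stay with the soliton. Every remaining term contains a wave that escapes from it.

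## 2. Multiple scale approach

Fix 0≤k<k₀; negative k follows by reflection. For ε>0 put

$$\Delta=k_0-k,\qquad \kappa=\tfrac12\omega''(k),\qquad \beta=\epsilon/\Delta,\qquad \lambda=1/\beta .$$

Constants in ≲, ≍ and O(·) depend only on ω, and on the order of any derivative or expansion involved. Throughout, β is sufficiently small. By (H), κ≍Δ. The substitution

$$a_n=\epsilon\sqrt\kappa\,e^{i(kn-\omega(k)\tau)}\psi(t,x),\qquad x=\epsilon n,\quad t=\kappa\epsilon^2\tau$$

turns (1) into

$$i\psi_t=\Lambda(D)\psi-N(\psi),\qquad N(\psi)=2|\psi|^2\psi, \tag{3}$$

where $D=-i\partial_x$ and

$$\Lambda(\xi)=\frac{\omega(k+\epsilon\xi)-\omega(k)}{\kappa\epsilon^2}=c\xi+d(\xi),\qquad c=\frac{\omega'(k)}{\kappa\epsilon}.$$

Thus

$$d(0)=d'(0)=0,\qquad d''(0)=2,\qquad |d^{(n)}|\lesssim\beta^{n-2}\quad(n\ge3). \tag{4}$$

On εℤ let $\hat f(\xi)=\epsilon\sum f(x)e^{-ix\xi}$ and $\langle f,g\rangle=\mathrm{Re}\,\epsilon\sum f\bar g$. Frequencies lie on the circle 𝕋=ℝ/(2π/ε)ℤ, on which |ξ| means the distance to 0. We use the norm

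$$\|f\|^2=\frac1{2\pi}\int_{\mathbb T}\mu|\hat f|^2d\xi,\qquad \mu(\xi)=1+|\xi|^2+\beta|\xi|^3. \tag{5}$$

Away from the ZDP it is equivalent to the discrete H¹ norm. Since $\|\hat f\|_{L^1}\lesssim\|f\|$, it controls sup|f| and satisfies ‖fg‖≲‖f‖‖g‖.

For f on ℝ, let $f_{\theta,y}$ be the restriction of $e^{i\theta}f(\cdot-y)$ to εℤ. Poisson summation gives $\|f_{\theta,y}\|\lesssim\|f\|_{H^2}$. It also shows that εΣf=∫f when the spectrum of f lies inside (−2π/ε,2π/ε).

Let Q=sech x. The linearization at this NLS soliton is

$$\mathcal Lf=(1-\partial_x^2)f-N'(Q)f=L_+\mathrm{Re}f+iL_-\mathrm{Im}f,$$

with $L_+=1-\partial_x^2-6Q^2$ and $L_-=1-\partial_x^2-2Q^2$. We quote from [7] that the kernels of L₊ and L₋ are spanned by Q′ and Q respectively, and that for some c₀>0 and all f∈H¹(ℝ),

$$\langle\mathcal Lf,f\rangle\ge c_0\|f\|_{H^1}^2-C\big(\langle f,Q\rangle^2+\langle f,iQ\rangle^2+\langle f,Q'\rangle^2\big). \tag{6}$$

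For 1≤s<π/2, let $X_s$ be the space of functions with real Fourier transform and finite norm

$$\sum_{n=0}^{8}\int e^{s|\xi|}|\hat f^{(n)}(\xi)|\,d\xi .$$

It is a real Banach algebra, closed under conjugation. It contains Q, because $\hat Q=\pi\,\mathrm{sech}(\pi\xi/2)$.

**Proposition 1.** *Fix a small ρ₀>0 and put R₀=ρ₀λ. There is a function U with spectrum in [−R₀,R₀] such that*

$$\|U\|_{X_1}\lesssim1,\qquad E:=(1+d(D))U-N(U),\qquad \|E\|_{H^2}\lesssim e^{-R_0/4}. \tag{7}$$

*There are functions Uₙ, independent of ε and bounded in H² uniformly in k, such that for every ν≥1*

$$\Big\|U-\sum_{n<\nu}\beta^nU_n\Big\|_{H^2}\lesssim\beta^\nu . \tag{8}$$

*The first two are U₀=Q and $U_1=\frac i2d_1(x-3\tanh x)Q$, where $d_1=\Delta\,\omega'''(k)/(6\kappa)$.*

*Proof.* Let χ be an even smooth cutoff, equal to 1 on [−½,½] and supported in [−1,1]. Set

$$\tilde d=\xi^2+\chi(\xi/2R_0)(d-\xi^2),\qquad G=(1+\tilde d(D))^{-1},\qquad G_0=(1+D^2)^{-1}.$$

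By (4), $|\tilde d-\xi^2|\le\xi^2/2$ for small ρ₀. The symbol of G−G₀ and its derivatives are O(β), so G−G₀ has norm O(β) on $X_1$.

The operator G₀N′(Q) is compact on $X_s$: multiplication by Q² gains a derivative of $\hat f$, and G₀ gains decay in ξ. Elements of $X_s$ have even real part and odd imaginary part, so ℒ has no kernel there. Hence I−G₀N′(Q) is invertible. The implicit function theorem gives a solution of W=GN(W) with $\|W-Q\|_{X_1}\lesssim\beta$.

Put U=χ(D/R₀)W. Since $|\hat W|\lesssim e^{-|\xi|}$, we have $\|U-W\|_{H^4}\lesssim e^{-R_0/4}$. As $\tilde d=d$ on the spectrum of U, (7) follows.

Next, Taylor's formula gives

$$\tilde d=\xi^2+\sum_{1\le n<\nu}d_n\beta^n\xi^{n+2}+O(\beta^\nu\langle\xi\rangle^{\nu+2}),\qquad d_n=\frac{\Delta^n\omega^{(n+2)}(k)}{(n+2)!\,\kappa}=O(1),$$

with the same bound for derivatives of the remainder. At order βⁿ the equation for W expresses ℒUₙ as a polynomial in the earlier terms, their conjugates and their derivatives. Since D maps $X_s$ to $X_{s'}$ for s′<s, these equations determine Uₙ in every $X_s$.

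The partial sum in (8) solves W=GN(W) up to O(β^ν) in $X_1$. Local invertibility therefore gives (8). Finally, U₁ solves ℒU₁=−id₁Q‴. Its stated form follows from L₋(xQ)=−2Q′, L₋Q′=4Q²Q′ and Q‴=Q′−6Q²Q′. ∎

The constant ρ₀ is fixed in Section 3. Our main result is the following.

**Theorem 1.** *Assume (H). There are σ, β₀, δ₀, C>0, depending only on ω, with the following property. Let 0≤k<k₀, 0<β≤β₀ and $e^{-\sigma/\beta}\le\delta\le\delta_0$. If ψ solves (3) and $\|\psi(0)-U_{0,0}\|\le\delta$, then there are C¹ functions θ(t), y(t) with |θ(0)|+|y(0)|≤Cδ such that*

$$\|\psi(t)-U_{\theta(t),y(t)}\|+|\dot\theta-1|+|\dot y-c|\le C\delta\qquad\text{for}\quad |t|\le\frac1{Ck\beta\delta^2}. \tag{9}$$

For k=0 the estimate holds for all times. Three consequences follow at once.

1. If $\psi(0)=U_{0,0}$, take $\delta=e^{-\sigma/\beta}$ and integrate the bounds on $\dot\theta$ and $\dot y$. This gives
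$$\|\psi(t)-U_{t,ct}\|\lesssim e^{-\sigma/2\beta}\qquad\text{for }|t|\le e^{\sigma/2\beta}.$$
So no secular drift occurs at any order of the expansion.

2. If ψ(0) is the sum of the first ν terms of (8), the solution keeps this shape within O(β^ν) for times of order $k^{-1}\beta^{-2\nu-1}$.

3. In the regime k=O(ε) of [6], H¹ perturbations of size δ are controlled for times of order ε⁻²δ⁻². Since ω‴(0)=0, here U−Q=O(ε²). The sampled NLS soliton therefore keeps its shape within O(ε²) for times of order ε⁻⁶, compared with almost ε⁻² in [6].

## 3. A modified energy

We first locate the linear waves that travel with the soliton. By (H), the function f(s)=ω′(k+s)−ω′(k) has two zeros modulo 2π, namely 0 and a point $s_c\in(\Delta,\pi-k]$. As k goes from 0 to k₀, $s_c$ decreases continuously and strictly from π to 0.

The divided difference $f(s)/(s(s-s_c))$ extends continuously to the compact set 0≤k≤k₀, −π/2≤s≤3π/2. It never vanishes there, because the zeros are simple for k<k₀ and ω‴(k₀)≠0. In particular $s_c\asymp f'(0)\asymp\Delta$. With $\xi_c=s_c/\epsilon$ we obtain, on 𝕋,

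$$|d'(\xi)|\asymp\beta\,|\xi|\,|\xi-\xi_c|,\qquad \lambda\le\xi_c\lesssim\lambda . \tag{10}$$

Put $\mathcal C=\{0,\xi_c,-\xi_c\}$. The point $-\xi_c$ is included because the soliton couples ξ to −ξ.

For a real symbol m on 𝕋 define

$$F(\psi)=\tfrac12\langle m(D)\psi,\psi\rangle-\tfrac12\,\epsilon\sum|\psi|^4,\qquad q=m-\Lambda. \tag{11}$$

For m=Λ this is the conserved Hamiltonian. Hence $\dot F=\langle q(D)\psi,iN(\psi)\rangle$. Symmetrizing in Fourier variables gives

$$\dot F=\frac1{2i(2\pi)^3}\int_\Gamma M\,\hat\psi(\xi_1)\overline{\hat\psi(\xi_2)}\hat\psi(\xi_3)\overline{\hat\psi(\xi_4)}\,d\xi_1d\xi_2d\xi_3, \tag{12}$$

where Γ={ξ₁−ξ₂+ξ₃−ξ₄=0 in 𝕋} and

$$M=q(\xi_1)-q(\xi_2)+q(\xi_3)-q(\xi_4).$$

**Lemma 1.** *There is ρ∈(0,1/100), depending only on ω, and a smooth real m such that, with R=ρλ:*

*(a) m≍μ, and m=1+d for |ξ|≤10R.*

*(b) $|\partial^\alpha M|\lesssim k\max_i\mu(\xi_i)$ on Γ, for every derivative in (ξ₁,ξ₂,ξ₃) of order at least 0.*

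*(c) M=0 if all the ξᵢ are within 10R of 𝒞 and at least one is within 10R of 0.*

*Proof.* Fix a small η>0, and then take ρ much smaller. Set b=π if $|s_c-\pi|<\eta$, set b=2π/3 if $|s_c-2\pi/3|<\eta$, and set b=0 otherwise. We construct m≍μ with

$$q(\xi)=1-c\,(\xi-nb/\epsilon)\qquad\text{for }|\xi-n\xi_c|\le10R,\quad n=0,\pm1. \tag{13}$$

In the first two cases κ≍1 and μ≍1+|ξ|². There we take $m=1+g(\epsilon\xi)/(\kappa\epsilon^2)$, with g periodic, uniformly smooth and g(s)≍s² on [−π,π].

*Case b=π.* Here k is small. Fix an odd smooth 2π-periodic function p with p(s)=s for |s|≤½ and p(s)=s−π for |s−π|≤½. Set

$$g(s)=\omega(k+s)-\omega(k)-\omega'(k)p(s).$$

We have g(0)=g′(0)=0, and g≍s² when k=0. Hence g≍s² for small k.

*Case b=2π/3.* Here k is close to the carrier k₁>0 for which $s_c=2\pi/3$. Since ω′(k₁)>0=ω′(π), we have k₁+2π/3<π. Therefore k₁<|k₁±2π/3|<π. As ω increases strictly on [0,π], it follows that ω(k₁±2π/3)>ω(k₁).

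On small fixed neighbourhoods of s=nb, n=0,±1, take

$$g(s)=\omega(k+s)-\omega(k)-\omega'(k)(s-nb).$$

This is positive near ±b and comparable to s² near 0. Join these pieces to the constant 1 with a fixed partition of unity.

*Case b=0.* Now $s_c\le\pi-\eta$. On [−π,π], f(s) is comparable to $s(s_c-s)$, with the same sign. Integrating gives d≍ξ² for $|\xi|\le(1+\eta')\xi_c$, where η′>0 is fixed and small enough that $(1+\eta')s_c<\pi$.

Take a cutoff ζ on the scale $\xi_c$, supported in this interval and equal to 1 for $|\xi|\le(1+\eta'/2)\xi_c$. Set

$$m=1+\zeta d+(1-\zeta)(z^2+\beta|z|^3),\qquad z=\frac2\epsilon\sin\frac{\epsilon\xi}2 .$$

In all three cases (13) and (a) hold.

To prove (b) when b=π, note that q=1−cp(εξ)/ε. So M vanishes if all |ξᵢ|≤1/(2ε). Otherwise max μ(ξᵢ)≳ε⁻², while $|\partial^\alpha M|\lesssim c/\epsilon\lesssim k\epsilon^{-2}$.

In the other two cases k≳1. We have |q′+c|=|m′−d′|≲|ξ|+β|ξ|², and $|q^{(n)}|\lesssim\mu$ for n≥2. The constant c cancels in the first derivatives of M, which gives (b) for α≠0. For M itself, integrate its gradient along the segment from the origin, where M=0.

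To prove (c), choose representatives with $|\xi_i-n_i\xi_c|\le10R$, where nᵢ∈{0,±1} and one nᵢ is zero. Put n=n₁−n₂+n₃−n₄, so that |n|≤3, and write ξ₁−ξ₂+ξ₃−ξ₄=2πl/ε. Then

$$|ns_c-2\pi l|\le40\rho\Delta,\qquad M=-c\,(2\pi l-nb)/\epsilon .$$

If l=0, then n=0 because $s_c>\Delta$. If l≠0, then $s_c\le\pi$ forces |l|=1, n/l∈{2,3} and $|s_c-2\pi l/n|<\eta$. In that case b=2πl/n. Either way M=0. ∎

By (4) and (10),

$$|d'(\xi)|\gtrsim\lambda,\qquad |d''(\xi)|+|d'''(\xi)|\lesssim|d'(\xi)|\qquad\text{if }\operatorname{dist}(\xi,\mathcal C)\ge R. \tag{14}$$

We now fix ρ₀≤ρ/2 so small that |d′(ξ′)|≤½|d′(ξ)| for all such ξ and all |ξ′|≤2R₀. We set σ=ρ₀/12.

Next we separate the soliton from the radiation. Near the orbit of U, the implicit function theorem gives C¹ parameters θ, y such that

$$\psi=S+r,\qquad S=U_{\theta,y},\qquad \langle r,iS\rangle=\langle r,(U')_{\theta,y}\rangle=0 .$$

This is uniform in the parameters, because the Gram matrix of iU and U′ is O(β)-close to that of iQ and Q′. Initially ‖r(0)‖+|θ(0)|+|y(0)|≲δ.

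Until the end of Section 4 we assume

$$\|r(t)\|\le A\ \text{ on }[0,T],\qquad \delta\le A\le A_0,$$

where A₀ is a small constant. Since $\delta\ge e^{-R_0/12}$, (7) gives $\|E_{\theta,y}\|\lesssim A^3$. The remainder satisfies

$$(i\partial_t-\Lambda(D))r=-V-B-N(r)+\big[E+(\dot\theta-1)U+i(\dot y-c)U'\big]_{\theta,y}, \tag{15}$$

where $V=4|S|^2r+2S^2\bar r$ and $B=4S|r|^2+2\bar Sr^2$.

Differentiate the two orthogonality conditions and move Λ(D)=cD+d(D) onto iU and U′. The speeds c and $\dot y$ then occur only through $\dot y-c$. Inverting the Gram matrix, perturbed by O(A), gives

$$|\dot\theta-1|+|\dot y-c|\lesssim A,\qquad \|(i\partial_t-\Lambda(D))r\|\lesssim A . \tag{16}$$

**Lemma 2.** *On [0,T],*

$$\|r(t)\|^2\lesssim\delta^2+A^3+|F(\psi(t))-F(\psi(0))| . \tag{17}$$

*Proof.* Since U is band-limited, F(S) and ⟨S,S⟩ do not depend on θ or y. By Lemma 1(a), $F'(S)=E_{\theta,y}$. Hence

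$$F(S+r)=F(S)+\langle E_{\theta,y},r\rangle+\tfrac12\big[\langle m(D)r,r\rangle-\langle V,r\rangle\big]+O(\|r\|^3).$$

Split r in frequency at $|\xi|=\lambda^{1/2}$. The upper part has ℓ² norm at most $\beta^{1/2}\|r\|$. It therefore changes ⟨V,r⟩ and the scalar products with the soliton modes only by $O(\beta^{1/2}\|r\|^2)$ and $O(\beta^{1/2}\|r\|)$ respectively.

For the lower part, identified with its band-limited interpolation, lattice sums equal integrals. On its spectrum $m=(1+\xi^2)(1+O(\beta^{1/2}))$, and U=Q+O(β). Using (6) for the lower part and m≍μ for the upper part, we find

$$\langle m(D)r,r\rangle-\langle V,r\rangle\ge c_1\|r\|^2-C\langle r,S\rangle^2,\qquad c_1>0 .$$

Conservation of ⟨ψ,ψ⟩ gives |⟨r,S⟩|≲δ+A². Comparing the expansions of F at times t and 0 proves (17). ∎

## 4. Radiation and stability

Let 𝒥⊂𝕋 be an equally spaced grid containing 0, with spacing in [½,1]. Take a partition of unity φ(ξ−j), j∈𝒥, with φ even, uniformly smooth and supported in [−1,1]. For a lattice function f define its *blocks*

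$$f_j(x)=\frac1{2\pi}\int_{\mathbb R}\varphi(\xi-j)\hat f(\xi)e^{ix\xi}d\xi,\qquad x\in\mathbb R .$$

The modulus $|f_j|$ does not depend on the real representative of j. We have

$$\sum_j\mu(j)\|f_j\|_2^2\asymp\|f\|^2,\qquad \|f_j\|_\infty\lesssim\|f_j\|_2 .$$

Moreover, $(fg)_j$ is the sum of $\varphi(D-j)(f_ag_{j'})$ over the pairs with |a+j′−j|≤3, the representatives being chosen accordingly.

The functions U, Ū, U² and |U|² are band-limited and bounded in $X_1$. Eight integrations by parts therefore give

$$|f_a(x)|\lesssim e^{-|a|}\langle x-y\rangle^{-8}\qquad\text{for }f=S,\ \bar S,\ S^2,\ |S|^2 . \tag{18}$$

Call j *low* if |j|≤R₀+1, and *high* otherwise. Call it *fast* if dist(j,𝒞)≥4R. Fast blocks are high, and $\psi_j=r_j$ for high j. We measure the radiation near the soliton by

$$\ell_j(t)=\mu(j)^{1/2}\sup_x\,\langle x-y(t)\rangle^{-2}|r_j(t,x)|,\qquad L(t)^2=\sum_{j\ \rm fast}\ell_j(t)^2 .$$

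**Lemma 3.** *If I⊂[0,T] is an interval with |I|≤A⁻², then $\int_IL^2dt\lesssim\beta A^2$.*

*Proof.* Let dist(j,𝒞)≥2R and define

$$K_j(t,x)=\frac1{2\pi}\int\chi\big(\tfrac{\xi-j}2\big)^2e^{i(x\xi-t\Lambda(\xi))}d\xi .$$

This kernel represents $e^{-it\Lambda(D)}$ on functions with spectrum in [j−1,j+1].

Consider the phase Φ=(y(t)−y(s))ξ−(t−s)Λ(ξ). By (14) and (16), on the support of the cutoff,

$$|\Phi'|\ge\tfrac12|t-s|\,|d'|\gtrsim\lambda|t-s|,\qquad |\Phi''|+|\Phi'''|\lesssim|\Phi'| .$$

Integrate by parts twice, treating $e^{ix\xi}$ as part of the amplitude. Together with the trivial bound this gives

$$|K_j(t-s,\,y(t)-y(s)+x)|\lesssim\langle x\rangle^2\langle\lambda(t-s)\rangle^{-2}. \tag{19}$$

The last factor has integral πβ in time.

Let f have spectrum in [j−1,j+1]. By (19) at x=0, the TT* argument and Schur's test,

$$\int_I\big|(e^{-i(t-s)\Lambda(D)}f)(y(t)+x)\big|^2dt\lesssim\beta\|f\|_2^2$$

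uniformly in x and s. For functions with such a spectrum, $\sup\langle x-y\rangle^{-2}|f|\lesssim\|\langle x-y\rangle^{-2}f\|_2$. So the same bound holds with the weighted supremum inside the time integral.

Apply Duhamel's formula to the j-th block of (15), starting from the left end t₀ of I. The terms containing $\dot\theta-1$ and $\dot y-c$ are absent, because j is high. For $r_j(t_0)$, N(r) and E use the bound just proved and Minkowski's inequality. For V and B use (19) and Young's inequality in time. We obtain

$$\begin{aligned}\|\ell_j\|_{L^2(I)}\lesssim{}&\beta^{1/2}\mu(j)^{1/2}\Big(\|r_j(t_0)\|_2+\int_I\|(N(r)-E_{\theta,y})_j\|_2\,dt\Big)\\&+\beta\,\mu(j)^{1/2}\big\|\langle x-y\rangle^2(V+B)_j\big\|_{L^2_t(I;L^1_x)} .\end{aligned} \tag{20}$$

The operators φ(D−j) are uniformly bounded on $L^1(\langle x-y\rangle^2dx)$, and μ(j)≲⟨j−j′⟩³μ(j′). Hence (18) gives

$$\mu(j)^{1/2}\|\langle x-y\rangle^2V_j\|_1\lesssim\sum_{j'}\big(e^{-\frac34|j-j'|}+e^{-\frac34|j+j'|}\big)\ell_{j'},$$

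$$\sum_j\mu(j)\|\langle x-y\rangle^2B_j\|_1^2\lesssim\big\||r|^2\big\|^2+\|r^2\|^2\lesssim A^4 .$$

The first bound involves blocks close to 𝒞, for which (20) is not available. To control them, introduce the weights

$$w_j=\exp\big(-\tfrac12(4R-\operatorname{dist}(j,\mathcal C))_+\big),\qquad Z^2=\sum_jw_j^2\|\ell_j\|_{L^2(I)}^2<\infty .$$

The weights equal 1 on fast blocks. Since 𝒞=−𝒞, they satisfy $w_j\le e^{|j\pm j'|/2}w_{j'}$ for both signs. On blocks with dist(j,𝒞)<2R they are at most $e^{-R}$, and there we use only $\sum\ell_j^2\lesssim A^2$.

Multiply (20) by $w_j$, sum the squares, and apply Young's inequality in j. This yields

$$Z\lesssim\beta Z+\beta^{1/2}(A+|I|A^3)+\beta|I|^{1/2}A^2+e^{-R}|I|^{1/2}A .$$

The first term on the right is absorbed for small β. The others are $O(\beta^{1/2}A)$, because |I|≤A⁻² and $e^{-R}\lesssim\beta^{1/2}e^{-R_0/12}\le\beta^{1/2}A$. ∎

**Lemma 4.** *If I⊂[0,T] is an interval with |I|≤1, then*

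$$\int_I|\dot F|\,dt\lesssim k\Big(\int_IL^2dt+\beta A^4\Big).$$

*Proof.* Decompose the four factors in (12) into blocks j₁,…,j₄. Only quadruples with |j₁−j₂+j₃−j₄|≤4 occur. We choose representatives for which this holds in ℝ, so that the constraint defining Γ also holds in ℝ.

Multiply M by a unit-scale cutoff equal to 1 on the relevant frequencies, and write the product as a Fourier integral in (ξ₁,ξ₂,ξ₃). By Lemma 1(b), the contribution of the quadruple is at most

$$Ck\max_i\mu(j_i)\int_{\mathbb R^3}\langle z\rangle^{-8}\int_{\mathbb R}\prod_{i=1}^4|\psi_{j_i}(x+z_i)|\,dx\,dz,\qquad z_4=0 . \tag{21}$$

By Lemma 1(c), only three kinds of quadruple contribute:

- (I) two low blocks and two fast blocks;
- (II) one low block and three high blocks, at least one of them fast;
- (III) four high blocks.

Indeed, if three blocks are low, all four frequencies are within 3(R₀+2)≤10R of 0. If two are low and a third is not fast, the last frequency is within 4R+1+2(R₀+2)≤10R of 𝒞. If one is low and none is fast, (c) applies directly. In each of these situations M=0.

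With t₀ the left end of I, put

$$n_j=\mu(j)^{1/2}\Big(\|r_j(t_0)\|_2+\int_I\|(i\partial_t-\Lambda(D))r_j\|_2\,dt\Big).$$

By (16), $\|n\|_{\ell^2}\lesssim A$. Since |I|≤1, any two blocks of r satisfy

$$\|r_j(\cdot+z)\,r_{j'}\|_{L^2(I\times\mathbb R)}\lesssim(\mu(j)\mu(j'))^{-1/2}n_jn_{j'} .$$

If j is fast and j′ is low, this bound gains a factor $\beta^{1/2}$. To see this, note that on the product of the two frequency intervals the map

$$(\xi,\xi')\mapsto(\xi+\xi',\ \Lambda(\xi)+\Lambda(\xi'))$$

has Jacobian of modulus |d′(ξ)−d′(ξ′)|≳λ, by (14) and the choice of ρ₀. It is injective, because its second component is strictly monotone along each line ξ+ξ′=const. Plancherel's theorem gives the gain for free waves. Duhamel's formula and Minkowski's inequality transfer it to r.

Adding the contribution of S by means of (18), we obtain for fast j and low a

$$\|r_j(\cdot+z)\,\psi_a\|_{L^2(I\times\mathbb R)}\lesssim\langle z\rangle^2(\mu(j)\mu(a))^{-1/2}u_jv_a, \tag{22}$$

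where

$$u_j=\|\ell_j\|_{L^2(I)}+\beta^{1/2}An_j,\qquad v_a=\mu(a)^{1/2}e^{-|a|}+n_a/A .$$

Thus $\|v\|_{\ell^2}\lesssim1$. Summing over fast blocks only, $\|u\|_{\ell^2}^2\lesssim\int_IL^2dt+\beta A^4$.

To sum over quadruples we use, for nonnegative sequences,

$$\sum\max_i\mu(j_i)\prod_{i=1}^4\mu(j_i)^{-1/2}h^{(i)}_{j_i}\lesssim\prod_{i=1}^4\|h^{(i)}\|_{\ell^2}. \tag{23}$$

For the proof, order the four indices by modulus. The two largest have comparable μ, so their factors $\mu^{-1/2}$ cancel the maximum. Once the two smallest are fixed, each of the two largest determines the other up to O(1) choices, and Cauchy-Schwarz applies to them. Each of the two smallest is summed using $\sum\mu(j)^{-1}\lesssim1$.

Over high blocks that last sum is O(β). So (23) gains a factor $\beta^{1/2}$ for kind (II) and a factor β for kind (III).

Now integrate (21) over I and apply Cauchy-Schwarz to two pairs of factors. Use (22) twice for kind (I) and once for kind (II). The resulting factor, at most ⟨z⟩⁴, is integrable against ⟨z⟩⁻⁸ on ℝ³. The three kinds contribute at most constant multiples of

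$$k\|u\|_{\ell^2}^2,\qquad k\beta^{1/2}A^2\|u\|_{\ell^2},\qquad k\beta A^4$$

respectively. This proves the lemma. ∎

*Proof of Theorem 1.* Cover [0,T] by at most 1+T intervals of length at most 1 and apply Lemma 4. Then cover it by at most 1+TA² intervals of length at most A⁻² and apply Lemma 3. This gives

$$\int_0^T|\dot F|\,dt\lesssim k\beta\,(A^2+TA^4).$$

By (17), there is C₁≥1, depending only on ω, such that

$$\sup_{[0,T]}\|r\|^2\le C_1\big(\delta^2+A^3+k\beta A^2+k\beta TA^4\big).$$

Enlarge C₁ so that also ‖r(0)‖²≤C₁δ², and take $A=4\sqrt{C_1}\,\delta$. Choose δ₀ and β₀ so small that A≤A₀, C₁A≤1/16 and C₁kβ≤1/16.

If T≤1/(16C₁kβA²), each of the four terms is at most A²/16. The assumption ‖r‖≤A therefore improves to ‖r‖≤A/2. By continuity, the decomposition and this bound persist on the whole of that time interval. Together with (16), this is (9) for t≥0.

Negative times follow from the symmetry $\psi(t,x)\mapsto\overline{\psi(-t,-x)}$, which preserves (3), the norm (5) and the profile U. ∎

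## 5. ZDP case

Theorem 1 already applies to the lattice arbitrarily close to the ZDP, since it requires only ε≤β₀(k₀−k). Letting k→k₀ at fixed β gives d→ξ²−βξ³/3, which corresponds to

$$i\psi_t=\Big(D^2-\frac\beta3D^3\Big)\psi-2|\psi|^2\psi,\qquad x\in\mathbb R . \tag{24}$$

After reflecting x and rescaling t, this is the ZDP equation of [1], with perturbation parameter β/6. Proposition 1 applies with d₁=−1/3. The term tanh x sech x in U₁ is the correction found in [1]. The term x sech x is a shift of the carrier, which compensates the drift of the soliton position found there.

**Theorem 2.** *There are σ, β₀, δ₀, C>0 with the following property. Let 0<β≤β₀ and $e^{-\sigma/\beta}\le\delta\le\delta_0$. Let ‖ψ(0)−U‖≤δ, with the norm (5) now taken over ℝ. Then the solution of (24) exists for |t|≤1/(Cβδ²). On that interval there are C¹ functions θ, y with*

$$\|\psi(t)-e^{i\theta}U(\cdot-y)\|+|\dot\theta-1|+|\dot y|\le C\delta .$$

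*Proof.* Replace εℤ and 𝕋 by ℝ, and take 𝒥=ℤ and c=0. Here d′=βξ(2λ−ξ), so (10) holds with $\xi_c=2\lambda$. Also d≍ξ² for |ξ|≤5λ/2.

Construct m as in the case b=0 of Lemma 1, with z=ξ. Part (b) holds with k replaced by 1. Part (c) holds because only l=0 occurs.

The norm is an algebra norm, equivalent to that of $H^{3/2}$ for fixed β, and the linear flow is unitary in it. So (24) is locally well posed, regularity persists, and solutions continue while the norm stays bounded.

Identity (12) holds for smooth solutions. Its right-hand side is a bounded quartic form, by (21) and (23). The time-integrated identity therefore extends to all solutions by approximation. Lemmas 2–4 and the closing argument now apply with k replaced by 1. ∎

## 6. Conclusions

The multiple scales soliton of the adiabatic Davydov chain has been justified to all orders. Its corrected profile travels with essentially constant shape and speed for an exponentially long time, for every carrier in the focusing band and uniformly as the ZDP is approached. This gives the lower bound on the lifetime predicted formally in [3,4] and expected in [6], apart from the value of the exponent. The time 1/(kβδ²) connects this regime with perturbations of fixed size.

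Some questions are left open. The exponent σ is not sharp, and we do not prove that the soliton eventually slows down. Exponentially long times are obtained for data exponentially close to U; for the uncorrected sech profile our bound is a power of 1/β. The phonons have been eliminated adiabatically throughout.

## References

[1] D. Grecu, A. Vişinescu, *Multiscale analysis of a Davydov model with an harmonic long range interaction of Kac-Baker type*, arXiv preprint (October 2000).

[2] D. E. Pelinovsky, V. M. Rothos, Physica D **202** (2005) 16.

[3] P. K. A. Wai, H. H. Chen, Y. C. Lee, Phys. Rev. A **41** (1990) 426.

[4] O. F. Oxtoby, I. V. Barashenkov, *Moving solitons in the discrete nonlinear Schrödinger equation*, Phys. Rev. E **76** (2007) 036603; arXiv:nlin/0610059.

[5] K. Kirkpatrick, E. Lenzmann, G. Staffilani, Commun. Math. Phys. **317** (2013) 563; Y. Hong, C. Yang, arXiv:1806.07542.

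[6] J. Bernier, E. Faou, *Existence and stability of traveling waves for discrete nonlinear Schrödinger equations over long times*, arXiv:1805.03578.

[7] M. I. Weinstein, SIAM J. Math. Anal. **16** (1985) 472; Commun. Pure Appl. Math. **39** (1986) 51.

[8] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Math. Res. Lett. **9** (2002) 659.

[9] C. E. Kenig, G. Ponce, L. Vega, Indiana Univ. Math. J. **40** (1991) 33.

[10] J. Bourgain, Int. Math. Res. Not. (1998), no. 5, 253.
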